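\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\reg}{\mathrm{reg}}
\title{On the components of the singular locus\\ of a symplectic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Let $X$ be a normal affine variety of dimension $n$ over $\C$, with singular locus $\Sigma$. We call $X$ a symplectic singularity if $X_\reg$ carries a closed non-degenerate 2-form $\omega$ which extends to a resolution. Such an $X$ is Gorenstein and canonical, so the log discrepancy $a(E)$ of a prime divisor $E$ over $X$ is a positive integer. For an irreducible closed subset $Z\subsetneq X$, let $\mld(Z)$ be the minimum of $a(E)$ over all $E$ with centre $Z$.

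Namikawa [Na] proved that no irreducible component of $\Sigma$ has codimension 3. Kaledin [Ka] then showed that $X$ has finitely many symplectic leaves, so that every component has even codimension. These results concern one component at a time. The theorem of this note concerns any number of them.
\vspace{0.2cm}

{\bf Theorem}. {\em Let $X$ be a symplectic singularity, let $\Sigma_1,\dots,\Sigma_k$ $(k\geq1)$ be irreducible components of $\Sigma$, and let $Z$ be an irreducible component of $\Sigma_1\cap\dots\cap\Sigma_k$. Then}
$$\codim Z\ \leq\ 2\mld(Z)\ \leq\ \codim\Sigma_1+\dots+\codim\Sigma_k .$$

For $k=1$ this identifies the even number $\codim\Sigma_1$ with $2\mld(\Sigma_1)$; our proof of this uses Kaledin's results. The main point is the case $k\geq 2$: the components of $\Sigma$ obey the same codimension inequality as subvarieties of a manifold. By passing to an \'etale neighbourhood, one gets the same statement for analytic branches of $\Sigma$.

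There is no such bound on $\codim Z$ for general Gorenstein canonical singularities. Let $S$ be a del Pezzo surface with exactly two $A_1$ points. The singular locus of the anticanonical cone over $S\times\mathbf P^r$ has two components of codimension 2, and they meet in codimension $r+3$.

For two components the Theorem gives the exact range of codimensions.
\vspace{0.2cm}

{\bf Corollary 1}. {\em Positive integers $c_1\geq c_2$ and $c$ occur, on some symplectic singularity, as the codimensions of two distinct components of $\Sigma$ and of a component of their intersection if and only if they are even and $c_1<c\leq c_1+c_2$.}
\vspace{0.15cm}

{\em Proof of Corollary 1}. The three subvarieties are closures of leaves, so necessity follows from [Ka] and the Theorem. Conversely, cover $\{1,\dots,c/2\}$ by subsets $I_1,I_2$ with $c_1/2$ and $c_2/2$ elements. Neither contains the other. Let $g_i$ act on $(\C^2)^{c/2}$ by $-1$ on the factors in $I_i$ and trivially on the others. In the quotient by $\langle g_1,g_2\rangle$, the fixed spaces of $g_1$ and $g_2$ give two components of $\Sigma$ which meet only at the origin. Q.E.D.
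\vspace{0.2cm}

Let $\Sigma_0\subset\Sigma$ be the locus where $X$ is not analytically the product of a rational double point and $\C^{n-2}$. The strong form of Namikawa's theorem is $\codim\Sigma_0\geq4$ ([Na, Remark]). It has the following quantitative version.
\vspace{0.2cm}

{\bf Corollary 2}. {\em Let $Z$ be an irreducible closed subset of codimension $c$ in $X$, contained in a component $\Sigma'$ of $\Sigma$. Then
$$c/2\ \leq\ \mld(Z)\ \leq\ c-\tfrac12\codim\Sigma' .$$
If $Z\subset\Sigma_0$, then $c/2\leq\mld(Z)\leq c-2$, and every integer in this range occurs.}
\vspace{0.15cm}

{\em Proof of Corollary 2}. The lower bound is Lemma (1.2) below. For a general point $x\in Z$ we have $\mld(x)=\mld(Z)+\dim Z$ ([Am]). By Landi [La], $x\mapsto\mld(x)$ is lower semicontinuous on closed points. The Theorem therefore gives $\mld(x)\leq n-\frac12\codim\Sigma'$ for all $x\in\Sigma'$. This is the first assertion.

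Suppose that $\mld(x)\geq n-1$, and take a projective crepant morphism $Y\to X$ with $Y$ terminal ([BCHM]). Then $Y$ has symplectic singularities and is smooth in codimension 3 by [Na]. Every point $y$ over $x$ has $\mld(y)\geq n-1$, so it is smooth by the first assertion. Blowing up a component of the fibre over $x$, we see that this fibre has dimension $\leq1$. Hence $x\notin\Sigma_0$ by Proposition (4.1).

Finally, the origin of $(\C^{2i}/\pm1)\times\C^{c-2i}$ has $\mld=c-i$, and it lies in $\Sigma_0$ for $2\leq i\leq c/2$. Q.E.D.
\vspace{0.2cm}

The proof of the Theorem runs as follows. In \S 1 we prove the left inequality and the case $k=1$. What remains is the inequality $\mld(Z)\leq\sum\mld(\Sigma_i)$. Choose divisors $E_i$ which compute the right side. We construct holomorphic discs in $X$ which meet $\Sigma$ at exactly $k$ points, where they cross $E_1,\dots,E_k$, and we let these points collide. A dimension count in the space of discs then gives the divisor we want over $Z$ (\S 3). The difficulty is that the limit disc may fall into $\Sigma$. We prevent this by allowing one more singular point on the disc, so highly ramified that it can be smoothed away (\S 2).

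We use three recent results: the conicity of symplectic singularities [XZ] (see also [NO]), their hyperk\"ahler cone metrics [Od], and the existence of very free rational curves in the smooth locus of a klt Fano variety [Xu], [CT]. The idea of reading discrepancies from dimensions of spaces of arcs is that of [DL] and [EMY].
\vspace{0.15cm}

{\bf Remark}. The inequality $\mld(Z)\leq\sum\mld(Z_i)$ is proved for the closures $Z_i$ of arbitrary leaves in $\Sigma$ (Proposition (3.1)). Hence $\codim Z\leq\sum\codim Z_i$ whenever $2\mld(Z_i)=\codim Z_i$ for all $i$. Some leaves fail this condition: in the example above with $c_1=c_2=4$ and $c=6$, the origin has $\mld=4$. Frankel's theorem [Fr] suggests that the codimension inequality holds for such leaves too. We do not prove this.

\begin{center}
{\bf \S 1. One component case}
\end{center}

By a {\em cone} we mean a symplectic singularity $V=\mathrm{Spec}\,R$, where $R=\bigoplus_{i\geq0}R_i$, $R_0=\C$, and $\omega$ is homogeneous of positive weight. We write $0$ for the vertex and $\lambda\cdot p$ for the $\C^*$-action. By [Ka, Theorem 2.3], the leaves of $X$ are the connected components of the smooth loci of $X$, $\mathrm{Sing}\,X$, $\mathrm{Sing}\,\mathrm{Sing}\,X,\dots$ Thus leaves, like log discrepancies, are compatible with \'etale maps.
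\vspace{0.15cm}

{\bf Lemma (1.1)}. {\em Let $x\in X$ lie on a leaf of codimension $c$. Then $(X,x)$ and $(\C^{n-c}\times S,0)$ have a common \'etale neighbourhood, where $S$ is a cone of dimension $c$.}
\vspace{0.15cm}

{\em Proof}. Every symplectic singularity is formally isomorphic to the vertex of a cone $\mathrm{Spec}\,R$ ([XZ, \S 6]). Artin approximation gives a common \'etale neighbourhood. The Poisson structure of $R$ has rank $n-c$ at the vertex. If $c<n$, there are homogeneous $g,h$ of positive degree with $\{g,h\}=1$. Their Hamiltonian derivations commute and lower the degree. Hence $R=R'[g,h]$, where $R'$ is the Poisson centralizer of $g$ and $h$, and $\mathrm{Spec}\,R'$ is again a cone. We repeat this until the rank is zero. Q.E.D.
\vspace{0.15cm}

The next lemma is the argument of [Na, \S 1], applied to an arbitrary divisor.
\vspace{0.15cm}

{\bf Lemma (1.2)}. {\em If $Z$ has codimension $c$, then $\mld(Z)\geq c/2$.}
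\vspace{0.15cm}

{\em Proof}. Let $E$ be a divisor with centre $Z$ on a resolution, with equation $t=0$ near a general point. There $\omega|_E$ is pulled back from $Z$ ([Ka, Lemma 2.9]). So $\omega=\omega_0+dt\wedge\alpha+t\beta$, where $\omega_0$ involves only the differentials of $n-c$ functions. Each non-zero term of $\omega^{n/2}$ contains a factor $(dt\wedge\alpha+t\beta)^i$ with $i\geq c/2$, and this factor is divisible by $t^{i-1}$. Q.E.D.
\vspace{0.15cm}

Apply Lemma (1.1) at a general point of $\Sigma_1$. The case $k=1$ of the Theorem is then reduced to the following.
\vspace{0.15cm}

{\bf Proposition (1.3)}. {\em Over an isolated singular point of a symplectic singularity of dimension $n$ there is a divisor $E$ with $a(E)\leq n/2$.}
\vspace{0.15cm}

{\em Proof}. By [Od, Corollary 1.3] and [LL, Proposition 2.1 and its proof], we may assume that the point is the vertex of a cone $V$ with the following properties. The manifold $V\setminus0$ has a hyperk\"ahler cone metric for which $\omega$ is parallel. The radial field $e=r\partial_r$ and the fields $Ie,Je,Ke$ integrate to an action of the group $\mathbf H^*$ of non-zero quaternions. The subgroup $\C^*$ defines the grading, and $\omega$ has weight 2. The action need not be effective.

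Let $m$ be the largest order of the stabilizer in $\C^*$ of a point of $V\setminus0$. If $m=1$, then $(V\setminus0)/\C^*$ is a Fano manifold of dimension $n-1$ with $-K=\mathcal O(n)$. Then $V=\C^n$ by the Kobayashi--Ochiai theorem, which is excluded. So $m\geq2$.

Fix a point $b$ with stabilizer $\mu_m=\langle\zeta\rangle$. Let $\zeta^{w_1},\dots,\zeta^{w_n}$ be the eigenvalues of $\zeta$ on $T_bV$, where $w_n=0$ belongs to the direction of the orbit. We claim that no $w_i$ is $1$ modulo $m$. In Steps 1 and 2 we assume the contrary.
\vspace{0.12cm}

{\bf Step 1}. Put $\ell(x,y)=(x+y\mathbf j)\cdot b$. This is a holomorphic map $\C^2\setminus0\to V\setminus0$ with
$$\ell(\lambda x,\lambda y)=\lambda\cdot\ell(x,y),\qquad\ell(\zeta x,\zeta^{-1}y)=\ell(x,y),$$
and $\ell^*\omega$ is a non-zero constant multiple of $dx\wedge dy$. The curvature 2-form of the cone vanishes on contraction with $e,Ie,Je,Ke$. Hence $\ell^*T_V$ is trivialized by parallel sections $v$. Since $\nabla e=\mathrm{id}$, they satisfy
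$$d\lambda\,(v(x,y))=\lambda\,v(\lambda x,\lambda y).\eqno(1)$$

Put $b'=\ell(0,1)$. Let $\mathcal C$ be the set of morphisms $\varphi:\C^*\to V$ with
$$\varphi(\zeta x)=\varphi(x),\qquad\lim_{x\to\infty}x^{-1}\cdot\varphi(x)=b,\qquad\lim_{x\to0}x\cdot\varphi(x)=b'.$$
Let $g_\alpha$ be homogeneous generators of $R$, of degrees $d_\alpha$. Then $g_\alpha\circ\varphi$ is a Laurent polynomial whose exponents $i$ satisfy $m\mid i$ and $|i|\leq d_\alpha$. The coefficients embed $\mathcal C$ as a closed algebraic subset of an affine space. It contains $\varphi_1(x)=\ell(x,x^{-1})$.

The members near $\varphi_1$ are the $\mu_m$-invariant sections, with given values at $0$ and $\infty$, of the $(V\setminus0)$-bundle over $\mathbf P^1$ associated with $\mathcal O([0]+[\infty])$. By (1), the normal bundle of $\varphi_1$ twisted by $-[0]-[\infty]$ is trivialized by the parallel sections. So the deformations are unobstructed. Again by (1), the invariant parallel sections correspond to the $\zeta$-eigenspace of $T_bV$. This is non-zero by assumption, so $\mathcal C$ contains an irreducible closed curve through $\varphi_1$. Let $B$ be its normalization.

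Let $\theta$ be the contraction of $\omega$ with the Euler field of the $\C^*$-action, and put
$$\Pi(\varphi)=\oint\varphi^*\theta .$$
Here we integrate over a circle $|x|=\mathrm{const}$ on which $\varphi\neq0$. A general member of $B$ misses the vertex, so the choice of circle does not matter, and $\Pi$ is a holomorphic function on $B$. Since $\varphi_1^*\theta$ is a non-zero multiple of $dx/x$, we have $\Pi(\varphi_1)\neq0$.
\vspace{0.12cm}

{\bf Step 2}. We show that $\Pi$ tends to zero at infinity on $B$. This contradicts the maximum principle.

For a $\mu_m$-invariant morphism $\psi:\C^*\to V$ with $\psi\not\equiv0$, put $\delta(\psi)=\max_\alpha\deg(g_\alpha\circ\psi)/d_\alpha$. The limit of $x^{-\delta}\cdot\psi(x)$ as $x\to+\infty$ is a point of $V\setminus0$ fixed by $e^{2\pi\sqrt{-1}\delta/m}$. So the denominator of $\delta/m$ is at most $m$. In particular,
$$\delta(\psi)\notin(0,1).\eqno(2)$$

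Take a sequence of members $\varphi$ going to infinity. Let $c_{\alpha,i}$ be the coefficient of $x^i$ in $g_\alpha(\lambda\cdot\varphi)$, where $\lambda>0$ is chosen so that $\max|c_{\alpha,i}|=1$. Then $\lambda\to0$. Put
$$\varepsilon=\max_{\alpha,\ i>0}|c_{\alpha,i}|^{1/i}\leq1 .$$
The maps $\lambda\cdot\varphi(x/\varepsilon)$ have bounded coefficients, and every limit $\psi$ of them has $\delta(\psi)>0$. Their coefficient of $x^{d_\alpha}$ is $(\lambda/\varepsilon)^{d_\alpha}g_\alpha(b)$. If $\lambda/\varepsilon\to0$ along a subsequence, we would get $\delta(\psi)<1$, against (2). Hence $\varepsilon=O(\lambda)$. The same argument applies at $x=0$. Thus $c_{\alpha,i}=O(\lambda^{|i|})$, which is $O(\lambda^m)$ for $i\neq0$.

After passing to a subsequence, $\lambda\cdot\varphi$ converges on the unit circle to a point $p\neq0$. Its oscillation and its derivative there are $O(\lambda^m)$. Near the smooth point $p$, the form $\theta$ is the restriction of a holomorphic form on the ambient space. Subtracting a form with constant coefficients, which has no period, we get $\oint(\lambda\cdot\varphi)^*\theta=O(\lambda^{2m})$. Since $\theta$ has weight 2, it follows that $\Pi(\varphi)=O(\lambda^{2m-2})\to0$. This proves the claim.
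\vspace{0.12cm}

{\bf Step 3}. We use the valuation attached to an orbifold point (cf.\ [LZ]). Let $T$ be a $\mu_m$-stable slice to the orbit at $b$, with coordinates $z_i$ of weights $w_i$ $(i<n)$. The map $(s,z)\mapsto s\cdot z$ is defined on $(\C\times T)/\mu_m$, where $s$ has weight $-1$. It pulls $\omega^{n/2}$ back to a unit times $s^{n-1}ds\wedge dz_1\wedge\dots\wedge dz_{n-1}$.

Let $\{\ \}$ denote the fractional part. The monomial valuation with values $1/m$ on $s$ and $\{-w_i/m\}$ on $z_i$ is integral on invariant monomials. On $V$ it is therefore a positive integral multiple of $\mathrm{ord}_E$ for a divisor $E$ over the vertex, and
$$a(E)\leq\sum_{i=1}^n\Bigl(\frac1m+\Bigl\{\frac{-w_i}m\Bigr\}\Bigr)=\sum_{i=1}^n\Bigl\{\frac{1-w_i}m\Bigr\}.$$
The equality holds by the claim. The form $\omega$ pairs the weight $w$ with the weight $2-w$, and each pair contributes 1. So the sum is $n/2$. Q.E.D.

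\begin{center}
{\bf \S 2. Deformations of discs}
\end{center}

A {\em disc} in $X$ is a continuous map from a closed disc $\Delta\subset\C$ to $X$ which is holomorphic inside. An {\em arc} is a holomorphic germ $(\C,u_0)\to X$ whose image is not contained in $\Sigma$. An arc is {\em smoothable} if, on a small disc about $u_0$, it is a uniform limit of discs in $X_\reg$. To study discs we use an analytic version of Drinfeld's finite-dimensional model [Dr].

Embed $X$ in $\C^n\times\C^d$ with coordinates $(x,y)$, and take polynomials $h=(h_1,\dots,h_d)$ vanishing on $X$. Put $P=\partial h/\partial y$ and $j=\det P$, and let $P^*$ be the adjugate matrix. We can arrange that $j\neq0$ at any given smooth point. Where $j\neq0$, the variety $X$ is open and closed in $\{h=0\}$, and $x:X\to\C^n$ is \'etale. In particular $\Sigma\subset\{j=0\}$.

Fix $r\geq3$. Let $\D=\D_e$ be the algebraic set of triples $(q,\xi,\eta)$ such that $q\in\C[u]$ is monic of degree $e$, $\xi\in(\C[u]/q^r)^n$, $\eta\in(\C[u]/q^{r-1})^d$, and
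$$q\mid j(\xi,\eta),\qquad j(\xi,\eta)/q\ \mbox{ is prime to }q,\qquad q^r\mid(P^*h)(\xi,\eta).$$
These conditions imply $q^{r-1}\mid h(\xi,\eta)$. Taylor's formula then shows that they do not depend on the polynomial or holomorphic representatives of $\xi$ and $\eta$.

Call a disc $\varphi$ {\em admissible} if $j\circ\varphi$ has no zero on $\partial\Delta$. Let $q$ be the monic polynomial with the same zeros as $j\circ\varphi$, and put
$$\Theta(\varphi)=(q,\ x\circ\varphi\bmod q^r,\ y\circ\varphi\bmod q^{r-1})\in\D .$$
This is continuous in $\varphi$, and holomorphic in holomorphic families.

The space $\D$ has a {\em product property}. Surround the roots of $q$ by disjoint small discs $\Delta_i$. By the Chinese remainder theorem, the germ of $\D$ at $\Theta(\varphi)$ is the product of the corresponding germs at the points $\Theta(\varphi|_{\Delta_i})$.
\vspace{0.15cm}

{\bf Lemma (2.1)}. {\em Let $\varphi$ be admissible. Every point of $\D$ near $\Theta(\varphi)$ is $\Theta(\varphi')$ for a disc $\varphi'$ in $X$, and $\varphi'\to\varphi$ as the point tends to $\Theta(\varphi)$.}
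\vspace{0.15cm}

{\em Proof}. Let $\mathcal A$ be the Banach algebra of functions continuous on $\Delta$ and holomorphic inside. By Weierstrass division, $\varphi=(\xi+q^r\alpha,\ \eta+q^{r-1}\beta)$ with $\alpha\in\mathcal A^n$ and $\beta\in\mathcal A^d$. For polynomials $(q',\xi',\eta')$ near $(q,\xi,\eta)$ and $\beta'$ near $\beta$, put
$$\varphi'=(\xi'+q'^r\alpha,\ \eta'+q'^{r-1}\beta').$$
Let $\Phi\in\mathcal A^d$ be the quotient in the division of $(P^*h)(\varphi')$ by $q'^r$. At $\varphi$, the derivative of $\Phi$ in $\beta'$ is multiplication by the unit $j(\varphi)/q$. By the implicit function theorem we can solve $\Phi=0$ for $\beta'$.

If $(q',\xi',\eta')\in\D$, the remainder is zero as well, so $h(\varphi')=0$. Near $\partial\Delta$ we have $j\neq0$, so $\varphi'$ lies in $X$ there, and hence everywhere. Finally, $j\circ\varphi'$ is divisible by $q'$ and has $e$ zeros by Rouch\'e's theorem. Thus $\Theta(\varphi')=(q',\xi',\eta')$. Q.E.D.
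\vspace{0.15cm}

{\bf Lemma (2.2)}. {\em (a) An arc is smoothable if it is a uniform limit of discs all of whose germs are smoothable.

(b) Let $\gamma_v$ be a holomorphic family of arcs with $\gamma_v^{-1}(\Sigma)\subset\{0\}$. The set of $v$ for which $\gamma_v$ is smoothable is closed analytic.}
\vspace{0.15cm}

{\em Proof}. Let $\D^\circ\subset\D$ be the constructible set on which $(\xi,\eta)$ sends all roots of $q$ to $X_\reg$. For an admissible $\varphi$, all germs of $\varphi$ are smoothable if and only if $\Theta(\varphi)$ lies in the algebraic set $\overline{\D^\circ}$. Indeed, ``only if'' follows from the product property, and ``if'' from Lemma (2.1). Any arc gives an admissible disc for suitable $j$ and $\Delta$, so both assertions follow. Q.E.D.
\vspace{0.15cm}

For a cone $V$, put $Q(V)=((V\times\C^2)\setminus0)/\C^*$, with weights $(1,1)$ on $\C^2$. The action is free in codimension one, so $Q(V)$ is a klt Fano variety. By purity of the branch locus, the preimage of $Q(V)_\reg$ lies in $V_\reg\times\C^2$ and is a principal $\C^*$-bundle. We use the following theorem ([Xu], [CT, Corollary 6.2]):
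\vspace{0.12cm}

$(*)$ {\em The smooth locus of a klt Fano variety contains a very free rational curve.}
\vspace{0.15cm}

{\bf Proposition (2.3)}. {\em Let $W$ be a connected complex manifold. Let $f(s,w)$ be a holomorphic map from a neighbourhood of $0\times W$ in $\C\times W$ to a symplectic singularity $X$, with $f^{-1}(\Sigma)\subset\{s=0\}$. Then there is $N\geq1$ such that the arc $f(s^N,w(s))$ is smoothable for every holomorphic germ $w:(\C,0)\to W$.}
\vspace{0.15cm}

{\em Proof}. We begin with two observations. First, if $N$ works, then so does $MN$. To see this, deform $s^{MN}$ to $\prod_{i=1}^M(s-s_i)^N$ with distinct $s_i$, and use Lemma (2.2)(a). Second, it is enough to treat a non-empty open subset of $W$. This follows from Lemma (2.2)(b), applied to the translates $w(s)+v$ in coordinate polydiscs.

Next we treat the map $g(s,p)=s\cdot p$, where $S$ is a cone and $p\in S_\reg$. A free rational curve in $Q(S)_\reg$ lifts to the $\C^*$-bundle. Projecting to $S$, we get a map $G:\C^2\setminus0\to S_\reg$ with $G(\lambda s,\lambda t)=\lambda^{N_0}\cdot G(s,t)$ for some $N_0>0$. By freeness, $G$ lies in a holomorphic family $G_p$ of such maps with $G_p(1,0)=p$, where $p$ runs over an open subset of $S_\reg$. As $t\to0$, the discs $s\mapsto G_{p(s)}(s,t)$ converge to $s^{N_0}\cdot p(s)$. So $N_0$ works for $g$.

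In general we use induction on the codimension $c$ of the leaf through a point $f(0,w)$. The case $c=0$ is trivial. A smooth factor does not affect smoothability. So, after shrinking $W$, Lemma (1.1) lets us assume that $X=S$ is a cone of dimension $c$. The leaves of $S$ are $\C^*$-stable, so every point of $S\setminus0$ lies on a leaf of codimension $<c$. We may therefore assume that $f(0,w)=0$ for all $w$.

Comparing the orders of the homogeneous coordinates of $f$ along $s=0$, we can write
$$f(s^l,w)=s^a\cdot f_1(s,w),$$
with $l,a\geq1$, $f_1$ holomorphic, and $f_1(0,w)\not\equiv0$. By induction some $N_1$ works for $f_1$. For $N=lN_0N_1$ we have
$$f(s^N,w(s))=s^{aN_0N_1}\cdot f_1(s^{N_0N_1},w(s)).$$
This is a limit of discs $s^{aN_0N_1}\cdot p(s)$ with $p(s)\in S_\reg$. Their germs are smoothable by the case of $g$, and Lemma (2.2)(a) finishes the proof. Q.E.D.
\vspace{0.15cm}

We now compute dimensions in $\D$. Let $\pi:Y\to X$ be a resolution which is an isomorphism over $\{j\neq0\}$, such that $\pi^{-1}\{j=0\}=\bigcup F_\alpha$ is a simple normal crossing divisor. Define $J\in\mathcal O(X)$ by $dx_1\wedge\dots\wedge dx_n=J\omega^{n/2}$. It vanishes only where $j$ does. For a non-zero vector $\nu=(\nu_\alpha)$ of non-negative integers, put
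$$|\nu|=\sum\nu_\alpha,\qquad a(\nu)=\sum\nu_\alpha\,a(F_\alpha),\qquad\nu(j)=\sum\nu_\alpha\,\mathrm{ord}_{F_\alpha}(j),$$
and define $\nu(J)$ in the same way. Along an arc in $Y$ with contact orders $\nu$, the Jacobian of $x\circ\pi$ has order
$$\kappa(\nu)=a(\nu)-|\nu|+\nu(J).$$
Take $r$ so large that $r\nu(j)>2\kappa(\nu)+|\nu|$ for all $\nu$.

A {\em type} is a list $\tau=(\nu^1,\dots,\nu^l)$ with $\sum\nu^i(j)=e$. There are finitely many types. Take distinct points $u_i\in\C$, and at each $u_i$ take a jet in $Y$ modulo $(u-u_i)^{r\nu^i(j)}$ with contact orders $\nu^i$. These data determine a point of $\D$ with $q=\prod(u-u_i)^{\nu^i(j)}$. Let $\D_\tau$ be the constructible set of such points. An admissible disc lifts to $Y$, so it has a type $\tau$, and its image under $\Theta$ lies in $\D_\tau$.
\vspace{0.15cm}

{\bf Lemma (2.4)}. {\em Every irreducible component of $\overline{\D_\tau}$ has dimension}
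$$nre-\sum_i\nu^i(J)-\sum_i\bigl(a(\nu^i)-1\bigr).$$

{\em Proof} (cf.\ [DL, Lemma 3.4]). Fix $\nu$ and put $L=r\nu(j)$, $\kappa=\kappa(\nu)$. The jets $\gamma$ modulo $u^L$ with contact orders $\nu$, if there are any, form a smooth variety of pure dimension $nL-|\nu|$. The points $u_i$ contribute $l$ more parameters. So it suffices to show that the map
$$\gamma\mapsto(x\pi\gamma\bmod u^L,\ y\pi\gamma\bmod u^{L-\nu(j)})$$
has fibres of pure dimension $\kappa$.

In local coordinates, consider the jets $\gamma+u^{L-\kappa}v$ with $v\in(\C[u]/u^\kappa)^n$. They have the same contact orders as $\gamma$. They have the same $x$-component exactly when $v$ is killed by the Jacobian matrix of $x\pi$, and this defines a linear space of dimension $\kappa$. For such $v$, the equation $h=0$ shows that the change $\delta$ in the $y$-component satisfies $P\delta\equiv0\bmod u^L$. Hence $\delta\equiv0\bmod u^{L-\nu(j)}$. So a fibre meets each class of jets modulo $u^{L-\kappa}$ in an affine space of dimension $\kappa$, or not at all.

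It meets only finitely many classes. Indeed, extend $\gamma$ to a formal arc. By Newton's lemma, each jet in its fibre agrees modulo $u^{L-\kappa}$ with a formal arc $\gamma'$ such that $x\pi\gamma'=x\pi\gamma$. There are finitely many such $\gamma'$, because $x\pi$ is \'etale outside $\bigcup F_\alpha$. Q.E.D.

\begin{center}
{\bf \S 3. Several components case}
\end{center}

Together with \S 1, the next proposition proves the Theorem.
\vspace{0.15cm}

{\bf Proposition (3.1)}. {\em Let $Z_1,\dots,Z_k\subset\Sigma$ be closures of leaves, and let $Z$ be an irreducible component of their intersection. Then $\mld(Z)\leq\sum\mld(Z_i)$.}
\vspace{0.15cm}

{\em Proof}. We may assume that the $Z_i$ are distinct.
\vspace{0.12cm}

{\bf Step 1}. We reduce to a cone. Since $X$ is canonical, $a(E)\geq a(F)$ whenever the centre of $E$ on a resolution lies in a prime divisor $F$ of that resolution. Take a resolution on which the preimage of $Z$ is a divisor, and a general point $x\in Z$. Then every divisor whose centre lies in $Z$ and contains $x$ has log discrepancy at least $\mld(Z)$.

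Pass to a cone $V$ which shares an \'etale neighbourhood with $(X,x)$. A branch of $Z_i$ at $x$ corresponds to the closure $V_i$ of a leaf of $V$, and $V_i$ is $\C^*$-stable. Let $Y_0\to V$ be an equivariant resolution, an isomorphism over $V_\reg$, on which the preimages of $\mathrm{Sing}\,V$ and of the $V_i$ are divisors. It carries $\C^*$-stable prime divisors $E_i$ with centre $V_i$ and $a(E_i)=\mld(Z_i)$. It suffices to find a divisor $F$ over $V$ such that
$$0\in\mathrm{centre}(F)\subset V_1\cap\dots\cap V_k,\qquad a(F)\leq\sum a(E_i).\eqno(3)$$

{\bf Step 2}. We construct curves on which the points of contact with the $E_i$ move freely. Put $Q=Q(V)$ and $Q_0=(Y_0\times(\C^2\setminus0))/\C^*$. Then $Q_0$ is birational to $Q$, and $E_i$ defines a divisor $E_i'$ on $Q_0$. Choose a projective resolution $\tilde Q\to Q$, an isomorphism over $Q_\reg$, such that $H=\tilde Q\setminus Q_\reg$ is a divisor and each $E'_i$ appears as a component of $H$.

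Let $C\subset\tilde Q$ be a general complete intersection curve. It meets $H$ transversally at points $p_1,\dots,p_M$. We number them so that, for $i\leq k$, $p_i$ is a general point of $E_i'$. Near these $k$ points we identify $\tilde Q$ with $Q_0$.

By $(*)$, there is a free rational curve in $Q_\reg$ through a general point in a general direction. Attach many such curves to the graph of $C$ in $C\times\tilde Q$. Then smooth the resulting comb, keeping the points over $p_1,\dots,p_M$ fixed (see [GHS, \S 2], [HT]). We obtain a morphism $\psi:C\to\tilde Q$ such that
$$\psi(C)\not\subset H,\qquad\psi(p_i)=p_i,\qquad H^1\bigl(C,\psi^*T_{\tilde Q}(-p_1-\dots-p_M)\bigr)=0 .$$
The attached curves miss $H$, so $\deg\psi^*H=M$.

Let $\mathcal M$ be the space of tuples $(\psi',p_1',\dots,p_k')$ of the following kind. The map $\psi'$ is a deformation of $\psi$ whose image is not in $H$. The points $p_1',\dots,p_k',p_{k+1},\dots,p_M$ of $C$ are distinct, and $\psi'$ sends them to $p_1,\dots,p_M$. By the vanishing of $H^1$, the projection $\mathcal M\to C^k$ is dominant. Since $\deg\psi'^*H=M$, each $\psi'$ meets $H$ only at these $M$ points, and transversally.
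\vspace{0.12cm}

{\bf Step 3}. We let the points collide. Fix $p_0\in C\setminus\{p_1,\dots,p_M\}$. By dominance, there are a smooth pointed curve $(B,b_0)$ and a morphism $B\setminus b_0\to\mathcal M$ along which every $p_i'$ tends to $p_0$ at $b_0$. Let $s$ and $u$ be local coordinates at $b_0$ and $p_0$. Then $p_i'$ is given by $u=u_i(s)$, with $u_i(0)=0$.

Near $(b_0,p_0)$ and off $\{s=0\}$, the family maps into $Q_\reg\cup Q_0$, where we have a principal $\C^*$-bundle. Its pull-back is algebraic, so it extends across $\{s=0\}$ and is trivial near $(b_0,p_0)$. A trivialization gives a rational map $f(s,u)$ to $V$, regular for $s\neq0$. Replace $f$ by $s^a\cdot f$ with $a\gg0$. Then $f$ is holomorphic near the origin and $f(0,0)=0$. For $s\neq0$ it lifts to $Y_0$. The lift meets the exceptional locus exactly along the disjoint curves $u=u_i(s)$, where it is transversal to $E_i$ and meets no other exceptional divisor. The rescaling preserves this because the exceptional divisors are $\C^*$-stable.

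Apply Proposition (2.3) to $f$, with $W$ a small punctured $u$-disc, and take the resulting $N$ to be at least 2. On a small disc $\Delta$ about $0$, put
$$\varphi_t(u)=f\bigl((u-t)^N,\,u\bigr).$$
The disc $\varphi_0$ meets $\mathrm{Sing}\,V$ only at $u=0$, where it passes through the vertex. For small $t\neq0$, the disc $\varphi_t$ meets $\mathrm{Sing}\,V$ only at the following points:
\vspace{0.1cm}

(a) for each $i$, the unique solution of $u=u_i((u-t)^N)$, where its lift crosses $E_i$ transversally;

(b) the point $u=t$, where its germ is $s\mapsto f(s^N,t+s)$ and is smoothable.
\vspace{0.12cm}

{\bf Step 4}. We count dimensions. Choose $j$ for $V$, and shrink $\Delta$, so that $j\circ\varphi_0$ vanishes only at $0$. Let $e$ and $e'$ be the orders of $j\circ\varphi_0$ and $J\circ\varphi_0$. Choose $\pi:Y\to V$ and $r$ as for Lemma (2.4), with $Y$ dominating $Y_0$ and with $\pi^{-1}(\bigcap V_i)$ a divisor. By Rouch\'e's theorem, all the types below have $\sum\nu^i(J)=e'$.

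Fix a small $t\neq0$. Near $u=t$, approximate $\varphi_t$ by a disc in $V_\reg$. Then, near each zero of $j$, translate the lifted disc by a small general vector in a chart of $Y_0$. The translated pieces miss any given subset of codimension two in $Y_0$, and they are transversal to $\bigcup F_\alpha$. By the product property, $\Theta(\varphi_t)$ lies in $\overline{\D_\tau}$ for a type $\tau$ of the following form: one transversal contact with each $E_i$, and otherwise only transversal contacts with non-exceptional divisors. The latter have $a=1$. There are finitely many types, so $\Theta(\varphi_0)\in\overline{\D_\tau}$ for one such $\tau$.

To a point of $\D_\tau$ add the positions $(v_1,\dots,v_k)$ of its contacts with $E_1,\dots,E_k$, and take the closure in $\D\times\C^k$. The result is finite over $\overline{\D_\tau}$, since the $v_i$ are roots of $q$. Let $\mathcal V$ be an irreducible component of it through $(\Theta(\varphi_0),0,\dots,0)$. By Lemma (2.4),
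$$\dim\mathcal V=nre-e'-\sum a(E_i)+k .$$
On $\mathcal V$ we have $(\xi,\eta)(v_i)\in V_i$, because this condition is closed. Let $\mathcal V'\subset\mathcal V$ be defined by the $k-1$ equations $v_1=\dots=v_k$. At our point,
$$\dim\mathcal V'\geq nre-e'-\sum a(E_i)+1.\eqno(4)$$

By Lemma (2.1), each nearby point of $\mathcal V'$ comes from a disc $\varphi$ close to $\varphi_0$ with $\varphi(v_1)\in\bigcap V_i$. At $v_1$, the lift of $\varphi$ meets a component $F$ of $\pi^{-1}(\bigcap V_i)$. If we are close enough to our point, then $0\in\pi(F)$. Among all such components, let $F$ have the smallest log discrepancy. Then the type $\tau'$ of any such $\varphi$ has an entry with $a(\nu)\geq a(F)$. Its other entries have $a(\nu)\geq1$, because $V$ is canonical. By Lemma (2.4),
$$\dim\D_{\tau'}\leq nre-e'-a(F)+1.\eqno(5)$$
The germ of $\mathcal V'$ maps with finite fibres into finitely many such $\D_{\tau'}$. Comparing (4) with (5), we obtain (3). Q.E.D.

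\begin{center}
{\bf \S 4. One-dimensional fibres}
\end{center}

This section supplies the last step of Corollary 2. For irreducible $\Sigma$, Wierzba [Wi, Theorem 1.4] showed that one-dimensional fibres do not degenerate, apart from one possible exceptional type. We start from his description of the families of curves.
\vspace{0.15cm}

{\bf Proposition (4.1)}. {\em Let $\pi:Y\to X$ be a projective crepant resolution of a symplectic singularity. If $\dim\pi^{-1}(x)\leq1$, then $x\notin\Sigma_0$.}
\vspace{0.15cm}

{\em Proof}. We may assume that $x\in\Sigma$ and that all fibres have dimension $\leq1$. Then $H^1(\mathcal O_A)=0$ for every subscheme $A$ supported on a fibre. So the reduced fibre $\Gamma$ over $x$ is a tree of smooth rational curves, no two of which are tangent.

Over $X\setminus\Sigma_0$, the map $\pi$ is locally the product of a minimal resolution with $\C^{n-2}$. Indeed, that product admits no flop, since each of its exceptional curves sweeps out a divisor. Recall also that $\codim\Sigma_0\geq4$.

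Let $C$ be a component of $\Gamma$. We have $H^1(N_C^*)=0$, so $h^1(T_Y|_C)=h^1(\Omega^1_Y|_C)=1$ and $h^0(N_C)=n-2$. Moreover $C$ moves in a family of dimension $\geq n-2$ ([Wi, Corollary 1.2]). Hence the germ $H_C$ of the Hilbert scheme at $C$ is smooth of dimension $n-2$, and it is finite over $X$.

On the universal $\mathbf P^1$-bundle, $\omega$ is the pull-back of a 2-form on $H_C$. This form is non-degenerate off the preimage of $\Sigma_0$, which has codimension $\geq2$. So it is non-degenerate everywhere. Therefore the universal family embeds near $C$ as a smooth divisor $D_C\subset Y$, with tangent space $(TC)^\perp$ along $C$.

Let $C$ and $C'$ meet at $y$. Then $D_C$ and $D_{C'}$ are transversal at $y$. Their intersection is smooth and finite over $H_C$, and it is \'etale over $H_C$ in codimension one. So it is isomorphic to $H_C$, and likewise to $H_{C'}$. Three components cannot pass through $y$: going round these identifications would give arbitrarily long paths without backtracking in the Dynkin diagram of a nearby fibre. Thus all the $H_C$ are identified with one germ $H$, and $D=\sum D_C\to H$ is a family of configurations of Dynkin type.

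Take a computation sequence for the fundamental cycle and repeat it. This gives divisors $A_0=D$ and $A_{i+1}=A_i+D_{C_i}$ with $A_i\cdot C_i\leq1$, whose coefficients all tend to infinity. Since $R^1\pi_*\mathcal O_{D_{C_i}}(-A_i)=0$, coordinates on $H$ extend successively to all the $A_i$. By the theorem on formal functions, there are functions $g_1,\dots,g_{n-2}$ on $X$ which agree with these coordinates on $D_C$ to first order along $C$.

At a point of $C$, the $dg_i$ induce a basis of the dual of $(TC)^\perp/TC$. So the matrix $(\{g_i,g_l\}(x))$ is invertible, and the leaf through $x$ has codimension 2. By Lemma (1.1), $x\notin\Sigma_0$. Q.E.D.

\begin{center}
{\bf References}
\end{center}

{\small
\begin{description}
\item[{[Am]}] F. Ambro, On minimal log discrepancies, Math. Res. Lett. 6 (1999).
\item[{[BCHM]}] C. Birkar, P. Cascini, C. Hacon, J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).
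\item[{[CT]}] J.-C. Chen, H.-H. Tseng, Rational curves on Campana orbifolds, arXiv:2611.15191.
\item[{[DL]}] J. Denef, F. Loeser, Germs of arcs on singular algebraic varieties and motivic integration, Invent. Math. 135 (1999).
\item[{[Dr]}] V. Drinfeld, On the Grinberg--Kazhdan formal arc theorem, arXiv:math/0203263.
\item[{[EMY]}] L. Ein, M. Musta\c t\u a, T. Yasuda, Jet schemes, log discrepancies and inversion of adjunction, Invent. Math. 153 (2003).
\item[{[Fr]}] T. Frankel, Manifolds with positive curvature, Pacific J. Math. 11 (1961).
\item[{[GHS]}] T. Graber, J. Harris, J. Starr, Families of rationally connected varieties, J. Amer. Math. Soc. 16 (2003).
\item[{[HT]}] B. Hassett, Y. Tschinkel, Weak approximation over function fields, Invent. Math. 163 (2006).
\item[{[Ka]}] D. Kaledin, Symplectic singularities from the Poisson point of view, J. reine angew. Math. 600 (2006).
\item[{[La]}] A. Landi, Minimal log discrepancies are lower semicontinuous and bounded, arXiv:2611.30971.
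\item[{[LL]}] D. Li, Y. Li, Isolated symplectic singularities admitting symplectic resolutions, arXiv:2611.04630.
\item[{[LZ]}] C. Li, Z. Zhou, Minimal log discrepancy and orbifold curves, arXiv:2502.11847.
\item[{[Na]}] Y. Namikawa, A note on symplectic singularities, arXiv:math/0101028.
\item[{[NO]}] Y. Namikawa, Y. Odaka, Canonical torus action on symplectic singularities, arXiv:2503.15791.
\item[{[Od]}] Y. Odaka, Symplectic singularity as hyperK\"ahler cone, arXiv:2610.35510.
\item[{[Wi]}] J. Wierzba, Contractions of symplectic varieties, J. Algebraic Geom. 12 (2003); numbering as in arXiv:math/9910130.
\item[{[Xu]}] Z. Xu, Free rational curves on singular Fano varieties, arXiv:2611.30137.
\item[{[XZ]}] C. Xu, Z. Zhuang, with H. Guenancia, Stable degeneration, non-degenerate forms, and Kaledin's conjecture, arXiv:2606.02401.
\end{description}}

\end{document}
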